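\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}

\title[Zero CR-curvature equations via conformal maps]{Zero CR-curvature equations\\ for Levi degenerate tube hypersurfaces\\ via conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Isaev showed that a 2-nondegenerate tube hypersurface in $\CC^3$ of constant Levi rank 1 is CR-flat exactly when its graphing function satisfies the Monge equation in one variable and one further equation. The known proofs rest on explicit curvature formulas obtained by Cartan's method. We give a short elementary proof that uses no such formula: a CR-equivalence with the tube over the light cone must be conformal, and both equations follow from this. We also give brief proofs of the redundancy of the second equation and of Isaev's partial classification of rigid hypersurfaces.
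\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper gives a new proof of the main theorem of \cite{I4}. For the basic notions of CR-geometry we refer to \cite[Section 2]{I2}. All manifolds and maps are $C^\infty$-smooth.

A \emph{tube hypersurface} in $\CC^3$ is a set ${\mathcal S}+i\RR^3$, where the \emph{base} ${\mathcal S}$ is a surface in $\RR^3$. Two tubes are \emph{affinely equivalent} if their bases are, in which case they are also CR-equivalent. We study tubes in the class ${\mathfrak C}_{2,1}$ of connected 2-nondegenerate 5-dimensional CR-hypersurfaces whose Levi form has rank 1 everywhere. The model for this class is the tube over the future light cone,
$$
M_0:=\{z\in\CC^3:\ \langle z+\bar z,z+\bar z\rangle=0,\ \Re z_3>0\},
$$
where $\langle X,Y\rangle:=X^1Y^1+X^2Y^2-X^3Y^3$ is complex bilinear. Isaev and Zaitsev \cite{IZ} defined CR-curvature for ${\mathfrak C}_{2,1}$ and showed that its vanishing, called \emph{CR-flatness}, has the usual meaning:
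\begin{itemize}
\item[$(*)$] a manifold $M\in{\mathfrak C}_{2,1}$ is CR-flat if and only if each of its points has a neighborhood CR-equivalent to an open subset of $M_0$.
\end{itemize}

The problem is to recognize this property from the equation of a tube. Locally and up to affine equivalence, every tube in ${\mathfrak C}_{2,1}$ has the form
\begin{equation}\label{graph}
\Gamma_\rho:=\{z\in\CC^3:\ z_3+\bar z_3=\rho(z_1+\bar z_1,z_2+\bar z_2)\},\qquad \rho_{11}>0,
\end{equation}
where $\rho=\rho(t_1,t_2)$ and subscripts on $\rho$ denote partial derivatives. Put
$$
k:=\rho_{12}/\rho_{11},\qquad S:=\partial k/\partial t_1.
$$

\begin{theorem}[{\cite{I2}, \cite[Theorem 1.1]{I4}}]\label{flatness}
A tube $\Gamma_\rho\in{\mathfrak C}_{2,1}$ of the form \eqref{graph} is CR-flat if and only if $\rho$ satisfies both the Monge equation with respect to $t_1$,
\begin{equation}\label{monge}
9\rho_{11111}(\rho_{11})^2-45\rho_{1111}\rho_{111}\rho_{11}+40(\rho_{111})^3=0,
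\end{equation}
and the equation
\begin{equation}\label{sone}
\partial S/\partial t_1=0.
\end{equation}
\end{theorem}

The first proof \cite{I2} carries out the construction of \cite{IZ} for $\Gamma_\rho$. The shorter proof in \cite{I4} starts instead from Pocchiola's explicit invariants $J$ and $W$, whose vanishing characterizes local equivalence to $M_0$ (see \cite{Poc,MP}). Merker's later treatment of flat tubes \cite{M} also starts from $J$ and $W$. In both papers most of the work lies in the quoted formulas, whose detailed derivation in \cite{FM} takes about fifty pages.

We use $(*)$ only to say what flatness means, and we obtain \eqref{monge} and \eqref{sone} by differentiating a CR-equivalence $f$ with $M_0$. No other result is quoted in the proof, and $f$ is not assumed to be analytic. The idea is as follows. The Levi kernel of $M_0$ is a null direction of $\langle\cdot,\cdot\rangle$, and the Levi kernel of $\Gamma_\rho$ is the direction $e$ of the rulings of its base. So the pull-back of $\langle\cdot,\cdot\rangle$ by $f$ has $e$ as a null vector. Its coefficients are CR-functions, whereas $e$ varies with $\bar z$, and this forces the pull-back to be proportional to a constant form. Thus $f$ is conformal, and the directions of the rulings lie on a conic. Conformality gives \eqref{sone}, which says that the base is a cone, and the conic then gives \eqref{monge}.

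Some of the ingredients have a history. Boundary maps that preserve cones of distinguished directions are familiar in the theory of bounded symmetric domains (cf.~the Alexander-type theorem of Mok and Ng \cite{MoN}). For para-CR structures, Merker and Nurowski \cite{MeN} relate the Monge invariant to the W\"unschmann invariant of conformal geometry. Identity \eqref{nev} below is the first step in Nevanlinna's proof \cite{N} of Liouville's theorem on conformal maps.

Theorem \ref{flatness} is proved in Sections \ref{prelim} and \ref{main}. The other two sections are supplements. Section \ref{single} gives a short proof of the result of \cite{I3} that \eqref{monge} implies \eqref{sone}. Section \ref{rigid} does the same for the second result of \cite{I4}, on rigid hypersurfaces.

\section{Preliminaries}\label{prelim}

As coordinates on $\Gamma_\rho$ we use $t_1=z_1+\bar z_1$, $t_2=z_2+\bar z_2$ and $y=\Im z\in\RR^3$. Until Section \ref{rigid}, the subscripts $1,2$ on a function and the symbols $\partial_1,\partial_2$ denote derivatives in $t_1,t_2$. Consider the real vectors
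$$
e:=(-k,\,1,\,\rho_2-k\rho_1),\qquad a:=(1,0,\rho_1),\qquad n:=(0,0,1),
$$
for which $\det(e,a,n)=-1$. The $(1,0)$-vectors tangent to $\Gamma_\rho$ are spanned by
$$
L:=\sum a^j\frac{\partial}{\partial z_j},\qquad K:=\sum e^j\frac{\partial}{\partial z_j}.
$$
On functions of $t=(t_1,t_2)$ alone, $L$ and $\bar L$ act as $\partial_1$, while $K$ and $\bar K$ act as $\partial_2-k\partial_1$.

The Levi form of $\Gamma_\rho$ is given by the Hessian of $\rho$. Since it has rank 1,
$$
\rho_{12}=k\rho_{11},\qquad \rho_{22}=k\rho_{12}.
$$
Hence $K$ spans the Levi kernel and $K\rho_1=K\rho_2=0$. Comparing $\partial_2$ of the first equality with $\partial_1$ of the second gives $Kk=0$. Therefore
\begin{equation}\label{frame}
\partial_1e=-Sa,\qquad \partial_1a=\rho_{11}n,\qquad Ke=Ka=0,\qquad [K,L]=SL.
\end{equation}
Likewise $[K,\bar L]=SL$ and $[K,\bar K]=0$, so 2-nondegeneracy means that $S$ has no zeros.

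A CR-function $\varphi$ on a tube can be differentiated in every direction $X\in\CC^3$ without leaving the tube. Namely, set
$$
\varphi_X:=-i\sum X^j\frac{\partial\varphi}{\partial y_j},
$$
which for holomorphic $\varphi$ is the usual directional derivative. The fields $\partial/\partial y_j$ commute with each other and with $\bar L,\bar K$. So for constant $X,Y$ the function $\varphi_X$ is again CR, and $\varphi_{XY}=\varphi_{YX}$. Moreover,
\begin{equation}\label{crder}
L\varphi=(L-\bar L)\varphi=\varphi_a,\qquad K\varphi=(K-\bar K)\varphi=\varphi_e.
\end{equation}

Finally, we recall the classical meaning of the Monge equation (cf.~\cite{Las}). The left-hand side of \eqref{monge} equals $-\frac{27}{2}\rho_{11}^{11/3}\,\partial_1^3\bigl(\rho_{11}^{-2/3}\bigr)$, so \eqref{monge} is equivalent to
\begin{equation}\label{mongeshort}
\partial_1^3\bigl(\rho_{11}^{-2/3}\bigr)=0.
\end{equation}
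If this holds, then for fixed $t_2$ the graph of $\rho(\cdot,t_2)$ is an arc of a conic. Indeed, $\rho_{11}=P^{-3/2}$ with $P=\alpha t_1^2+2\beta t_1+\delta>0$. If $\alpha\delta\ne\beta^2$, the identity $(\sqrt P)''=(\alpha\delta-\beta^2)P^{-3/2}$ shows that $\rho$ is an affine function plus a multiple of $\sqrt P$. Otherwise $P=\ell^2$ with $\ell$ affine, and $\rho$ is an affine function plus a multiple of $1/\ell$ or of $t_1^2$. The conic is nondegenerate because $\rho_{11}>0$.

\section{Proof of Theorem \ref{flatness}}\label{main}

\subsection*{Necessity}
Suppose that $\Gamma_\rho$ is CR-flat. Let $f$ be a CR-diffeomorphism from a small coordinate box around an arbitrary point of $\Gamma_\rho$ onto an open subset of $M_0$.

At each point the linear map $A\colon X\mapsto f_X$ of $\CC^3$ is invertible. Indeed, if $f_X=0$, then $df$ takes $V:=-i\sum X^j\partial/\partial y_j$ to a vector of type $(0,1)$. So $V$ is itself of type $(0,1)$, and $X=Vz=0$. Choose a branch of the CR-function $\sigma:=(\det A)^{-1/3}$ and put
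$$
\gamma(X,Y):=\sigma^2\langle f_X,f_Y\rangle.
$$
The matrix of this symmetric form has CR entries and determinant $-1$.

Let $u:=f+\bar f$, so that $\langle u,u\rangle=0$. The complex tangent space of $M_0$ at the point $f$ is $u^\perp$. The Levi form on it is $\langle X,\bar Y\rangle$, with kernel $\CC u$. As $f$ preserves Levi kernels and $Kf=f_e$, there is a smooth function $\Phi$ without zeros such that
\begin{equation}\label{kernel}
\sigma f_e=\Phi u.
\end{equation}
In particular, $\gamma(e,e)=0$. We first differentiate this last identity by $\bar L$, and then \eqref{kernel} by $L$ and $K$.

\begin{lemma}\label{conformal}
The form $\gamma$ is constant. Also, $\gamma(e,a)=0$, and $h:=\gamma(e,n)$ satisfies $h^3=S/\rho_{11}$.
\end{lemma}

\begin{proof}
The field $\bar L$ annihilates the entries of $\gamma$. Applying it twice to $\gamma(e,e)=0$ and using \eqref{frame}, we get
$$
\gamma(e,a)=0,\qquad S\gamma(a,a)=\rho_{11}h.
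$$
The Gram determinant of the basis $e,a,n$ is then $-\gamma(a,a)h^2$, and it equals $-1$. Hence $h^3=S/\rho_{11}$, so $h$ is independent of $y$. By \eqref{frame}, the remaining entries of the Gram matrix are
$$
\gamma(a,a)=\frac1{h^2},\qquad \gamma(a,n)=-\frac{\bar Lh}{S},\qquad \gamma(n,n)=\frac{\bar L(\gamma(a,n))}{\rho_{11}}.
$$
Thus $\gamma$ is independent of $y$. But a CR-function independent of $y$ is annihilated by $\partial_1$ and $\partial_2-k\partial_1$, so it is constant.
\end{proof}

\begin{lemma}\label{cone}
We have $S_1=0$.
\end{lemma}

\begin{proof}
For constant $X,Y,Z$ one has
$$
2\langle f_{XY},f_Z\rangle=\langle f_Y,f_Z\rangle_X+\langle f_X,f_Z\rangle_Y-\langle f_X,f_Y\rangle_Z.
$$
Each product on the right is a constant times $\sigma^{-2}$, by Lemma \ref{conformal}. If $\gamma(X,Y)=0$, the right-hand side therefore equals $-2\sigma^{-1}\langle\sigma_Xf_Y+\sigma_Yf_X,f_Z\rangle$. As $Z$ is arbitrary,
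\begin{equation}\label{nev}
\sigma f_{XY}+\sigma_Xf_Y=-\sigma_Yf_X\qquad\text{whenever }\gamma(X,Y)=0.
\end{equation}
At each point we may take $(X,Y)=(a,e)$ or $(e,e)$ here.

Now apply $L$ and $K$ to \eqref{kernel}. We have $Lu=f_a$ and $Ku=f_e$, because $L$ and $K$ annihilate $\bar f$. So \eqref{frame}, \eqref{crder} and \eqref{nev} give
\begin{align*}
(L\Phi)u+\Phi f_a&=\sigma f_{ae}+\sigma_af_e-S\sigma f_a=-(\sigma_e+S\sigma)f_a,\\
(K\Phi)u+\Phi f_e&=\sigma f_{ee}+\sigma_ef_e=-\sigma_ef_e.
\end{align*}
The vectors $u$ and $f_a$ are independent, since $u$ is a nonzero multiple of $f_e$. The first line thus says that $L\Phi=0$ and $\Phi+\sigma_e=-S\sigma$. The second then reads $(K\Phi)u=S\sigma f_e=S\Phi u$. Hence
$$
L\Phi=0,\qquad K\Phi=S\Phi,
$$
and consequently $S_1\Phi=LK\Phi=(KL-SL)\Phi=0$.
\end{proof}

It remains to derive the Monge equation. Since $\gamma(e,e)=0$, we can write
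$$
h^2=\gamma(e,n)^2-\gamma(e,e)\gamma(n,n).
$$
The right-hand side does not change when a multiple of $n$ is added to $e$, so we may replace $e$ in it by $(-k,1,0)$. Therefore $h^2$ is a polynomial in $k$ of degree at most 2 with constant coefficients. Fix $t_2$. By Lemma \ref{cone}, $S$ is then constant and $k$ is affine in $t_1$. By Lemma \ref{conformal}, $h^2$ is a nonzero constant times $\rho_{11}^{-2/3}$. This proves \eqref{mongeshort}.

\subsection*{Sufficiency}
Assume \eqref{monge} and \eqref{sone}, and work near an arbitrary point $t^0$. Let $\xi:=(t_1,t_2,\rho)$ parametrize the graph of $\rho$. Then $L\xi=a$ and $K\xi=e$. Also $KS=KLk=LKk+SLk=S^2$. Hence, by \eqref{frame} and \eqref{sone}, the point
$$
c:=\xi+e/S
$$
satisfies $Lc=a-a=0$ and $Kc=e-e=0$, so it is constant.

The vector $e$ is constant along the integral curves of $\partial_2-k\partial_1$, and these cross the line $t_2=t_2^0$. So every point $\xi=c-e/S$ lies on a line joining $c$ to the section of the graph by the plane $t_2=t_2^0$. This section is an arc of a nondegenerate conic, by Section \ref{prelim}. Its plane does not contain $c$, whose second coordinate is $t_2^0+1/S(t^0)$. Thus the graph is locally an open piece of a nondegenerate real quadratic cone, away from the vertex, and an affine map takes this piece into the future light cone. So $\Gamma_\rho$ is locally affinely equivalent to $M_0$, and hence CR-flat. \qed

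\begin{remark}
The two halves of the proof together show that a CR-flat tube in ${\mathfrak C}_{2,1}$ is locally affinely equivalent to $M_0$. This is the local form of the affine rigidity theorem \cite[Theorem 1.1]{I2}.
\end{remark}

\section{Equation \eqref{sone} and the Monge equation}\label{single}

The following result was proved in \cite{I3} by analyzing a system of four nonlinear ordinary differential equations. It also follows from a dimension count.

\begin{proposition}
For $\Gamma_\rho\in{\mathfrak C}_{2,1}$, equation \eqref{monge} implies \eqref{sone}.
\end{proposition}

\begin{proof}
Applying $[K,L]=SL$ to $\rho_1$ and $k$ gives $K\rho_{11}=S\rho_{11}$ and $KS=S^2$. In particular, $K$ commutes with $D:=\rho_{11}^{-1}\partial_1$ on functions of $t$. Put $\chi:=\rho_{11}^{-1/3}$ and $Q:=\chi^{-2}$. Then $D=\chi^3\partial_1$, and by \eqref{mongeshort}
$$
DQ=-2\chi_1,\qquad D^2Q=-2\chi^3\chi_{11},\qquad D^3Q=-\chi^5(\chi^2)_{111}=0.
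$$
Since $K(S^mQ)=(m+\frac23)S^{m+1}Q$, the operator $D^3$ annihilates all four functions $Q$, $SQ$, $S^2Q$, $S^3Q$. On a segment $t_2={\rm const}$ its kernel is three-dimensional, so they are linearly dependent there. Hence $S$ takes at most three values on the segment, and is therefore constant on it.
\end{proof}

\section{Rigid hypersurfaces}\label{rigid}

Subscripts $1,\bar1,2,\bar2$ now denote derivatives in $z_1,\bar z_1,z_2,\bar z_2$. Theorem 5.5 of \cite{I4} concerns germs at 0 of hypersurfaces $\Re z_3=F$ in ${\mathfrak C}_{2,1}$ with
\begin{equation}\label{rigidform}
F=r|z_1|^2+2\Re(\tau z_1^2),\qquad r>0,\qquad \tau_{\bar2}=r^2/2,
\end{equation}
where $r$ and $\tau$ are functions of $z_2,\bar z_2$. Two such germs are \emph{rigidly equivalent} if they are related by a local biholomorphism fixing 0 of the form
$$
z\mapsto\bigl(G(z_1,z_2),\,bz_3+H(z_1,z_2)\bigr),\qquad b\in\RR\setminus\{0\}.
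$$
That theorem says that if $r$ depends only on $\Re z_2$, then the germ is rigidly equivalent to a member of one of three explicit families. The first family is $\Re z_3=(z_1+\bar z_1)^2/(z_2+\bar z_2+d)$ with $d>0$. In fact one member of it suffices, and the assumption on $r$ can be dropped. In particular, the other two families can be brought to tube form, which answers the question in \cite[Remark 5.6]{I4}.

\begin{proposition}
Every germ in ${\mathfrak C}_{2,1}$ of the form \eqref{rigidform} is rigidly equivalent to the germ of $\Re z_3=(z_1+\bar z_1)^2/(z_2+\bar z_2+1)$.
\end{proposition}

\begin{proof}
The coefficient of $|z_1|^2$ in $F_{1\bar1}F_{2\bar2}-|F_{1\bar2}|^2=0$ gives Liouville's equation $(\ln r)_{2\bar2}=r^2$. As in \cite{I5}, we use its classical general solution \cite{Li}, written as
\begin{equation}\label{liouville}
r=\frac{|\psi'|}{\psi+\bar\psi+1},\qquad \psi=\psi(z_2)\ \text{holomorphic},\quad\psi(0)=0.
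\end{equation}

For completeness we recall the standard derivation. The function $s:=1/r$ satisfies $ss_{2\bar2}-|s_2|^2=-1$. Differentiating in $z_2$ shows that $q:=s_{22}/s$ is holomorphic. Since $s_{22}=qs$ and $s_{\bar2\bar2}=\bar qs$, the real function $s$ is a constant Hermitian form in a basis $\alpha,\beta$ of holomorphic solutions of $w''=qw$. The determinant of this form times $|\alpha\beta'-\beta\alpha'|^2$ equals $ss_{2\bar2}-|s_2|^2=-1$. So in a suitable basis $s=|\alpha|^2+2\Re(\beta\bar\alpha)$ and $|\alpha\beta'-\beta\alpha'|=1$. Then $\psi:=\beta/\alpha$ gives the formula for $r$. Replacing $\psi$ by $(\psi-\psi(0))/(1+2\Re\psi(0))$ achieves $\psi(0)=0$.

Now put $\zeta:=z_1\sqrt{-\psi'/2}$ and $\tilde\tau:=-\psi'/\bigl(2(\psi+\bar\psi+1)\bigr)$. By \eqref{liouville},
$$
\frac{(\zeta+\bar\zeta)^2}{\psi+\bar\psi+1}=r|z_1|^2+2\Re(\tilde\tau z_1^2),\qquad \tilde\tau_{\bar2}=\frac{r^2}2.
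$$
Hence $\tau-\tilde\tau$ is holomorphic, and $z\mapsto\bigl(\zeta,\ \psi,\ z_3-2(\tau-\tilde\tau)z_1^2\bigr)$ is the required equivalence.
\end{proof}

\begin{thebibliography}{MoN}

\bibitem[FM]{FM} Foo, W. G. and Merker, J., Differential $\{e\}$-structures for equivalences of 2-nondegenerate Levi rank 1 hypersurfaces $M^5\subset\CC^3$, arXiv:1901.02028.

\bibitem[I16]{I2} Isaev, A., Affine rigidity of Levi degenerate tube hypersurfaces, {\it J. Differential Geom.} {\bf 104} (2016), 111--141.

\bibitem[I16a]{I3} Isaev, A., On the CR-curvature of Levi degenerate tube hypersurfaces, arXiv:1608.02919.

\bibitem[I19]{I4} Isaev, A., Zero CR-curvature equations for Levi degenerate hypersurfaces via Pocchiola's invariants, {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 28} (2019), 957--976; arXiv:1809.03029, whose numbering we follow.

\bibitem[I19a]{I5} Isaev, A., Rigid Levi degenerate hypersurfaces with vanishing CR-curvature, arXiv:1901.03044.

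\bibitem[IZ]{IZ} Isaev, A. and Zaitsev, D., Reduction of five-dimensional uniformly Levi degenerate CR structures to absolute parallelisms, {\it J. Geom. Anal.} {\bf 23} (2013), 1571--1605.

\bibitem[Las]{Las} Lasley, J. W., Jr., On Monge's differential equation, {\it Amer. Math. Monthly} {\bf 43} (1936), 284--286.

\bibitem[Li]{Li} Liouville, J., Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, {\it J. Math. Pures Appl.} {\bf 18} (1853), 71--72.

\bibitem[M]{M} Merker, J., Affine rigidity without integration (later titled On degenerate affine and Cauchy-Riemann geometries), arXiv:1903.00889.

\bibitem[MeN]{MeN} Merker, J. and Nurowski, P., Five-dimensional para-CR manifolds and contact projective geometry in dimension three, arXiv:2006.15606.

\bibitem[MP]{MP} Merker, J. and Pocchiola, S., Explicit absolute parallelism for 2-nondegenerate real hypersurfaces $M^5\subset\CC^3$ of constant Levi rank 1, {\it J. Geom. Anal.}, DOI: 10.1007/s12220-018-9988-3.

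\bibitem[MoN]{MoN} Mok, N. and Ng, S.-C., Germs of measure-preserving holomorphic maps from bounded symmetric domains to their Cartesian products, {\it J. reine angew. Math.} {\bf 669} (2012), 47--73.

\bibitem[N]{N} Nevanlinna, R., On differentiable mappings, in: {\it Analytic Functions}, Princeton Univ. Press, Princeton, 1960, pp.~3--9.

\bibitem[Poc]{Poc} Pocchiola, S., Explicit absolute parallelism for 2-nondegenerate real hypersurfaces $M^5\subset\CC^3$ of constant Levi rank 1, arXiv:1312.6400.

\end{thebibliography}

\end{document}
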